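\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}

\begin{document}

\title{\bf Naked strong curvature singularities in rotating dust space-times without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct solutions of the Einstein equations for dust that develop a naked shell-focusing singularity and depend on as many free functions of three variables as the general solution. On a slice through the singular point, the metric and second fundamental form may be any small, compactly supported perturbation of marginally bound Tolman-Bondi-Lema\^{\i}tre data that vanishes to high order at that point. A generic member of the family has vorticity, magnetic Weyl curvature and no Killing vectors, arbitrarily close to the singularity. In one class, which contains $C^\infty$ solutions, every null geodesic leaving the singularity satisfies the limiting focusing condition. In a second class, of finite differentiability, every such geodesic satisfies the strong limiting focusing condition. The bearing of this on cosmic censorship is discussed.
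\end{abstract}

\newpage

A naked singularity counts against the {\em cosmic censorship hypothesis} only if it is strong and does not owe its existence to the special features of an exact solution. Strength is measured along an incomplete causal geodesic by the Jacobi fields that vanish at one of its points. The singularity is {\bf strong in Tipler's sense} \cite{T} if the volume they span is crushed to zero, and {\bf strong in Kr\'olak's sense} \cite{K} if their expansion becomes negative. Naked singularities of both kinds form in the spherical Tolman-Bondi-Lema\^{\i}tre (TBL) collapse of dust \cite{ES,C,N,JD}.

Joshi and Kr\'olak \cite{JK} carried this analysis over to the Szekeres space-times \cite{Sz}, which have no Killing vectors, and remarked that the matter was still irrotational dust. Their work was extended in \cite{DJJ,G}. Nolan and Debnath \cite{ND} then showed that the radial geodesics used in these papers exist only in axial symmetry. In any case the Szekeres metrics are very special. They depend on a few functions of one variable, and their vorticity and magnetic Weyl curvature vanish. Outside this class, the published studies of non-spherical perturbations of the TBL singularity that we know of are linear \cite{INH,IHN,DN1,DN2}, and the non-linear effect of rotation was left as an open question in \cite{IHN}. The recent non-linear work on dust in \cite{Sm} is spherically symmetric. Non-spherical naked singularities of limited regularity have been constructed for the vacuum \cite{RS} and for a scalar field \cite{AW}.

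In this letter we show that naked strong curvature singularities occur in dust that rotates and has none of the Szekeres structure. We prescribe data on a slice through the singular point. From there we solve the full Einstein equations backward to a regular initial slice, and forward across the Cauchy horizon. We then find true null geodesics leaving the singularity and determine its strength along all such geodesics in the space-time constructed. The family has full functional freedom, but we do not claim that it is open.

We use the signature $(-+++)$ and units $c=8\pi G=1$, so that
\be
G_{ab}=\rho\,u_au_b,\qquad u_au^a=-1. \label{ein}
\ee
Bars denote TBL quantities, and the indices $j,l,m,p,q$ run from 1 to 3. Constants $c,C>0$ do not depend on the perturbation, and $f\asymp g$ means $cg\le f\le Cg$. In marginally bound collapse the shell $r$ has area radius
\[
R=(9F(r)/4)^{1/3}\tau^{2/3},\qquad \tau=t_c(r)-t .
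\]
In Cartesian coordinates $X$ with $|X|=R$, the metric and the dust velocity are
\be
\bar g=-dt^2+\vartheta^p\vartheta^p,\qquad \vartheta^p=dX^p-V^pdt,\qquad u=\partial_t+V^p\partial_p, \label{bg}
\ee
where $V=-vX/|X|$ and $v=\sqrt{F/R}$. The slices $t=const$ are flat, with second fundamental form $\bar k_{pq}=\partial_qV^p$. We impose the following conditions.

1. The functions $F$ and $t_c$ are smooth for $r>0$, with $F'\ge0$, $t_c'>0$ and $t_c\to\infty$. The function $F$ is constant for large $r$.

2. Near $r=0$ we have $F=\frac49r^3$ and $t_c=r^nb$, with $b(0)=\kappa>0$. Either $n=2$ and $b$ is a smooth function of $r^2$, or $n=3$ and $b$ is a smooth function of $r$.

3. If $n=3$, then $\kappa>\kappa_*=(52+30\sqrt3)/27$.

By condition 1 there are no shell crossings, and (\ref{bg}) is defined off the half-line $\{X=0,\ t\ge0\}$. The tip $O=(0,0)$ of this half-line is the central singularity. The case $n=2$ is that of smooth data with a non-degenerate maximum of the density at the centre. For $n=3$ the density is only $C^{2,1}$ at the centre, and condition 3 is the known condition for nakedness \cite{JD,SJ}. We fix an integer $s\ge3$, with $s=3$ if $n=3$.

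We first collect some properties of the TBL solution. Put $\tilde\tau=\tau+\frac23rt_c'$. For small $r$, the tangential and radial eigenvalues of $\bar k$ and the density are
\be
k_\perp=-\frac2{3\tau},\qquad k_r=\frac1{3\tau}-\frac1{\tilde\tau}=\frac{2(rt_c'-3\tau)}{9\tau\tilde\tau},\qquad \bar\rho=\frac4{3\tau\tilde\tau}. \label{kk}
\ee
Fix $\Lambda>0$ and consider points near $O$ with $t\le2\Lambda|X|$. There $t_c\le\tau+2\Lambda r\tau^{2/3}$. Since $n\le3$, this gives $r^n\le C\tau$ and hence $|t|+|X|\le C\tau$.

With $x=rX/|X|$ we have $X=x\tau^{2/3}$ and $V=-\frac23x\tau^{-1/3}$. Rescale $t$, $x$, $X$ by the powers $1$, $\frac1n$, $\frac23+\frac1n$ of the value of $\tau$ at the point considered. The rescaled points lie in a bounded set. At these points $\partial X/\partial x$ has eigenvalues at least 1, and the $x$-derivatives of $X$ and $V$ of order up to $s+1$ are bounded. Therefore, for $j\le s$,
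\be
|V|\le C\tau^{1/n-1/3},\qquad |\partial^j\bar k|\le C\tau^{-1-j(2/3+1/n)}, \label{bd}
\ee
where $\partial$ denotes derivatives in $X$. On $t=0$ the rescaled $x$ stays away from zero, so there (\ref{bd}) holds for every $j$. In a cone $t/2\Lambda\le|X|\le Ct$ we have $\tau\asymp r^n$ and $t\asymp\tau^{2/3+1/n}$. Hence, in such a cone,
\be
|\bar k|\le\frac C\tau\le\frac Ct,\qquad|\partial\bar k|\le\frac C{t^2},\qquad\bar\rho\asymp\tau^{-2},\qquad
\tau\asymp\begin{cases}t^{6/7},&n=2,\\ t,&n=3.\end{cases} \label{cone}
\ee

Outgoing radial light rays obey $dR/dt=1-v$. For $\alpha>0$, let $v_0(\alpha)$ be the upper limit of $v$ at $O$ in the set $\alpha t\le|X|$. If $n=2$, then $v_0=0$ by (\ref{bd}). If $n=3$, put $y=\tau^{1/3}/r$, so that $v=2/(3y)$ and $t/R=(b-y^3)/y^2$. Then $v_0(\alpha)=2/(3y)$, where $y>0$ solves $\alpha(\kappa-y^3)=y^2$. The inequality $\alpha+v_0(\alpha)<1$ becomes
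\[
y>\tfrac23,\qquad \kappa>y^3(3y+1)/(3y-2),
\]
and the minimum of the right-hand side is $\kappa_*$.

In both cases we can therefore fix $\alpha$ with $\alpha+v_0(\alpha)<1$. For small $t$, the rays starting on $t=0$, $R>0$ cannot cross the line $R=\alpha t$. As their starting point tends to $O$, they decrease to a ray $R_H(t)$ with $\alpha t\le R_H\le t$ for small $t$. This ray is the Cauchy horizon. Fix any $T>0$ such that $R_H>0$ on $(0,T]$, and choose $\Lambda$ so that $2t\le\Lambda R_H$ there.

Put $R_*=(1-\eta)R_H$. By (\ref{cone}), $R\,\partial_Rv$ is bounded for $R_H/2\le R\le R_H$. We can thus fix a small $\eta>0$ such that
\be
\frac{dR_*}{dt}+v(t,R_*)\ge\frac78\quad\mbox{on }(0,T],\qquad v_0((1-\eta)\alpha)<1. \label{bar}
\ee
Our solutions will be defined on
\[
M=\{-T\le t<0\}\cup\{0\le t\le T,\ |X|>R_*(t)\},
\]
which extends beyond the TBL Cauchy horizon. Fix a closed ball $B$ about $X=0$ on which $\bar\rho(0,X)\ge c$. On the punctured slice $t=0$, $X\ne0$, we prescribe the metric $h=I+\delta h$ and the second fundamental form $K=\bar k+\delta K$. They are subject to one condition.

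4. The symmetric tensors $\delta h$ and $\delta K$ are smooth for $X\neq0$, are supported in $B$, and satisfy
\[
|\partial^j\delta h|+|\partial^j\delta K|\le\varepsilon|X|^{N_0-j},\qquad j\le s+3 .
\]

Here $N_0$ will be large and $\varepsilon$ small. The constraint equations put no restriction on $\delta h$ and $\delta K$, because they only define the state of the dust. Indeed, on $B$ put
\[
\rho_h=\tfrac12\big({\rm Scal}(h)+(\tr K)^2-|K|^2\big),\qquad U=(d\tr K-{\rm div}K)/\rho_h .
\]
Then $\rho_h>0$ and $|U|<1$. The constraints hold for dust with velocity $U$ relative to the slice and density $\rho=\rho_h(1-|U|^2)$.

We next write (\ref{ein}) as a symmetric hyperbolic system. Let $\theta^a$ be an orthonormal coframe with dual frame $e_a$. Let $\omega^a{}_b$ be a metric connection with curvature $\Omega^a{}_b$, and write $\omega^l{}_0=k^l$ and $\omega^l{}_j=\epsilon_{lmj}\gamma^m$. The torsion is
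\[
\Theta^0=d\theta^0+k^l\wedge\theta^l,\qquad \Theta^l=d\theta^l+\epsilon_{lmj}\gamma^m\wedge\theta^j+k^l\wedge\theta^0 .
\]
Put $A^l=\gamma^l+ik^l$ and $\sigma^j=\frac12\epsilon_{jmp}\theta^m\wedge\theta^p$. Define complex matrices $\cE$ and $\cB$ by
\[
\cF^l=dA^l+\tfrac12\epsilon_{lmp}A^m\wedge A^p=\cE_{lj}\,\theta^0\wedge\theta^j+\cB_{lj}\,\sigma^j .
\]
Then $\Omega^l{}_0={\rm Im}\,\cF^l$ and $\Omega^l{}_j=\epsilon_{lmj}{\rm Re}\,\cF^m$.

Suppose that $\Omega$ has the symmetries of a Riemann tensor, as it does when $\Theta=0$. Then ${\rm Re}\,\cB$ is symmetric, $\tr\cB=-G_{00}$, and $R_{lj}={\rm Im}(\cE+i\cB)_{lj}+G_{00}\delta_{lj}$. Moreover ${\rm Re}(\cE+i\cB)={\rm Im}(\cB^T-\cB)$, which vanishes exactly when $G_{0j}=0$. Let $\Pi$ be the orthogonal projection of a matrix onto its antisymmetric and pure trace parts. It follows that (\ref{ein}), with $u=e_0$, is equivalent to
\be
\Theta=0,\qquad Z:=\Pi\cB+\tfrac13\rho I=0,\qquad\cE+i\cB+\tfrac i2\rho I=0. \label{full}
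\ee

We take $e_0$ to be the fixed vector field $u$ of (\ref{bg}), and we impose $A^l(u)=0$. Thus the flow lines keep their coordinate positions and the frame is parallel along them. As evolution equations we take
\be
{\cal L}_u\theta^0=0,\quad{\cal L}_u\theta^l=k^l,\quad{\cal L}_u(\rho\,\theta^1\wedge\theta^2\wedge\theta^3)=0,\quad
\cE+i\cB+\tfrac i2\rho I=\tfrac i2Z. \label{ev}
\ee
The first two say that the contraction $\iota_u\Theta$ vanishes. The term $\frac i2Z$ will make violations of the constraints travel more slowly than light. This is what allows us to cross the Cauchy horizon.

The TBL solution has $\bar A^l=i\bar k_{lp}\vartheta^p$. Its curvature and density are quadratic in $\bar k$:
\[
\bar\cB=-{\rm cof}\,\bar k,\qquad\bar\rho=\tr{\rm cof}\,\bar k,\qquad\bar\cE=-i\bar\cB-\tfrac i2\bar\rho I,
\]
where cof is the cofactor matrix. We write the unknowns as
\[
\theta^0=dt+\beta_p\vartheta^p,\quad\theta^l=(I+\phi)_{lp}\vartheta^p,\quad A^l=\bar A^l+a_{lp}\vartheta^p,\quad\rho=\frac{\bar\rho\,(1+\mu)}{\det(I+\phi)},
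\]
and put $\psi=(\mu,\beta,\phi)$ and $w=(\psi,a)$. Since $d\vartheta^p=\bar k_{pq}\,dt\wedge\vartheta^q$, the first three equations in (\ref{ev}) become
\be
u(\mu)=0,\qquad u(\beta)=-\beta\bar k,\qquad u(\phi)=-\phi\bar k+{\rm Im}\,a. \label{s1}
\ee

The last equation in (\ref{ev}) is equivalent to $(1+\Pi)(\cE+\frac i3\rho I)+i\cB=0$. Put $S=(I+\phi)^{-1}$, so that $e_m=S_{pm}(\partial_p-\beta_pu)$. The terms that contain derivatives of $w$ are
\[
(1+\Pi)\big(u(a)S\big)+J_m\big(e_m(a)S\big),\qquad (J_mY)_{lj}=i\epsilon_{jmp}Y_{lp}.
\]
The operators $1+\Pi$ and $J_m$ are Hermitian. Multiplying on the right by $S^T$, we therefore obtain
\be
H^0(\psi)\,u(a)+H^p(\psi)\,\partial_pa=Q(\psi;a,\bar k), \label{s2}
\ee
with Hermitian $H^0$ and $H^p$. For small $\psi$ we have $H^0\ge\frac12$, and the characteristic speeds relative to $u$ are at most 2. The term $Q$ is smooth in $\psi$ and is a homogeneous quadratic polynomial in $({\rm Re}\,a,{\rm Im}\,a,\bar k)$. Also $Q(0;0,k)=0$ for every symmetric matrix $k$. No derivative of $\bar k$ or of $\rho$ appears in the system.

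To obtain the data for $w$, start on $t=0$ with the coframe $h^{1/2}dX$ and the connection forms given by $h$ and $K$. Then apply the pure boost with velocity $U$. This gives the pull-backs of $\theta^a$ and $A^l$ to the slice, and hence $w$. By (\ref{bd}) and condition 4,
\be
|\partial^jw(0,X)|\le C\varepsilon|X|^{N_0-N_1},\qquad j\le s. \label{dat}
\ee
Here and below $N_1$ depends only on $s$, and it is increased when necessary.

We must check that (\ref{ev}) propagates the constraints $\Theta=0$ and $Z=0$. Put $\Sigma^l=\sigma^l-i\theta^0\wedge\theta^l$, and let $W$ be the symmetric trace-free part of $\cB$. By (\ref{ev}),
\be
\cF^l=(W-\tfrac13\rho I)_{lj}\Sigma^j-\tfrac i2\rho\,\theta^0\wedge\theta^l+Z_{lj}\big(\sigma^j-\tfrac i2\theta^0\wedge\theta^j\big). \label{dec}
\ee
The first Bianchi identity, with $\iota_u\Theta=0$ and $\omega(u)=0$, gives
\be
{\cal L}_u\Theta^a=\iota_u(\Omega^a{}_b\wedge\theta^b). \label{tor}
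\ee
The terms in $W$ and $\rho$ in (\ref{dec}) form an algebraic Riemann tensor and drop out of (\ref{tor}). The right-hand side is therefore linear in $Z$.

The second Bianchi identity is $D\cF^l=d\cF^l+\epsilon_{lmp}A^m\wedge\cF^p=0$. From a triple of 3-forms $\xi_l\,\theta^1\wedge\theta^2\wedge\theta^3+\Xi_{lj}\,\theta^0\wedge\sigma^j$ we form the scalar and the vector
\be
\Xi_{ll},\qquad\epsilon_{qlj}\Xi_{lj}+i\xi_q. \label{comb}
\ee
We apply this to each term of $D\cF^l$. Write $k^l=k_{lp}\theta^p$. Modulo $\Theta$, the structure equations give $D\Sigma^l=0$ and
\[
D(\theta^0\wedge\theta^l)=\epsilon_{lmp}k_{mp}\,\theta^1\wedge\theta^2\wedge\theta^3-i(\delta_{lj}\tr k-k_{jl})\,\theta^0\wedge\sigma^j .
\]
For this last expression, (\ref{comb}) equals $(-2i\tr k,\,0)$. The term $DW_{lj}\wedge\Sigma^j$ has $\xi_l=D_jW_{lj}$ and $\Xi_{lj}=D_0W_{lj}+i\epsilon_{jmp}D_mW_{lp}$. It contributes nothing to (\ref{comb}), because $DW$ is symmetric and trace-free. The terms in $d\rho$ contribute $(-e_0\rho,\,0)$. The total contribution of $\rho$ is thus $(-e_0\rho-\rho\tr k,\,0)$, which vanishes by (\ref{ev}).

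Only terms in $Z$ and $\Theta$ remain. With $Z_{lj}=\epsilon_{ljp}z_p+\zeta\delta_{lj}$, they give
\be
3e_0\zeta-i\,e_pz_p\simeq0,\qquad e_0z_q+\tfrac{3i}4\epsilon_{qmp}e_mz_p+i\,e_q\zeta\simeq0, \label{sub}
\ee
where $\simeq$ means equality up to undifferentiated terms linear in $(\Theta,Z)$. Equations (\ref{tor}) and (\ref{sub}) form a homogeneous symmetric hyperbolic system. Its characteristic speeds relative to the dust are $0$, $1/\sqrt3$ and $3/4$.

The constraints hold on $t=0$. The pull-back of $\Theta$ vanishes by construction and $\iota_u\Theta=0$, so $\Theta=0$ there. The pull-back of $\Omega$ is given by the Gauss and Codazzi formulae. The constraint equations for $(h,K)$ say that it can be completed to an algebraic Riemann tensor whose Einstein tensor is $\rho u_au_b$. The corresponding forms $\cF_0^l$ satisfy the last two equations in (\ref{full}). Now $\cF^l-\cF^l_0=dt\wedge f_{lp}\vartheta^p$ for some matrix $f$, and (\ref{ev}) gives $H^0f=0$. Hence $\cF=\cF_0$ and $Z=0$.

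We now solve (\ref{s1}) and (\ref{s2}), using the standard theory of quasilinear symmetric hyperbolic systems on $\mathbb R^3$ \cite{Ka,Ma}. If the coefficients have $s\ge3$ bounded space derivatives, then $H^s$ data have a unique local solution in $C^0_tH^s\cap C^1_tH^{s-1}$, with finite speed of propagation. The solution continues as long as it is bounded in $C^1$ and $H^0$ stays uniformly positive. It also keeps any higher Sobolev regularity that the data and coefficients have.

Let $\chi$ be a smooth function of $t/|X|$, equal to 1 for $t\le\Lambda|X|$ and to 0 for $t\ge2\Lambda|X|$. In (\ref{s1}) and (\ref{s2}) replace $V$ by $\chi V$ and $\bar k$ by $\chi\bar k$. This changes nothing on $M$. The system is now defined on the slab $|t|\le T$ minus $O$, and $w=0$ still solves it. Choose $0<\delta<\frac12$ with $\delta(|\chi V|+2)\le\frac12$, and put
\[
d=|t|+\delta|X| .
\]
All solutions below are supported in one fixed ball. On that ball, (\ref{bd}) gives
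\be
|\partial^j(\chi\bar k)|+|\partial^{j+1}(\chi V)|\le Cd^{-1-2j},\qquad j\le s. \label{co}
\ee

Suppose first that $\delta h$ and $\delta K$ vanish near $X=0$. Then $w$ vanishes near $O$ by finite speed of propagation, so the singularity of the coefficients plays no part in local existence. Define
\[
\|w\|^2=\sum_{j\le s}\int d^{4j-2N}\big(|\partial^j\psi|^2+d^2|\partial^ja|^2\big)\,dX .
\]
Let $\|w\|_*^2$ be the same expression with an extra factor $d^{-1}$ in the integrand. On the ball of radius $d(t,X)$ about $X$, the function $d$ varies by a bounded factor. Sobolev's inequality on such balls gives
\be
|w|+|\partial w|\le C_N\,d^{N-N_1}\|w\| . \label{sob}
\ee

Let ${\sf E}$ be $\|w\|^2$ with $|\partial^ja|^2$ replaced by $\langle H^0\partial^ja,\partial^ja\rangle$. Apply $\partial^j$ to (\ref{s1}), and apply $H^0\partial^j(H^0)^{-1}$ to (\ref{s2}). As long as $\|w\|$ is small, the usual integration by parts expresses $d{\sf E}/d|t|$ as a sum of terms of three kinds.

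The first kind comes from differentiating the weights. By the choice of $\delta$, the function $d$ increases with $|t|$ at a rate of at least $\frac12$ along every characteristic. These terms are therefore at most $-\frac12(N-2s-1)\|w\|_*^2$.

The second kind comes from the linearised equations. The matrices $H^0(0)$ and $H^p(0)$ are constant, and the linear part of $Q$ has the form $\bar k\,a+\bar k\bar k\,\psi$. Let $f_j$ and $g_j$ be the linear source terms, commutators included, in the equations for $\partial^j\psi$ and $\partial^ja$. By (\ref{co}),
\[
|f_j|+d\,|g_j|\le C\sum_{l\le j}d^{-1-2(j-l)}\big(|\partial^l\psi|+d\,|\partial^la|\big).
\]
Together with the divergence of $\chi V$, these terms contribute at most $C_0\|w\|^2_*$, where $C_0$ {\em does not depend on} $N$.

The third kind comes from the non-linear terms and from the derivatives of $H^0$ and $H^p$. The latter are bounded by means of (\ref{s1}) and (\ref{sob}). Each non-linear source is at least quadratic in $w$, with at most $s$ derivatives on any factor and at most $s+1$ in all. Its coefficient is bounded by a fixed negative power of $d$. We apply the $H^s$ product estimates on the balls used for (\ref{sob}) and sum over a cover of bounded overlap. The additional factor of $w$ brings a factor $d^N$. For $N\ge N_1$ these terms are therefore at most $C_N\|w\|\,\|w\|_*^2$.

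Altogether, on either side of $t=0$,
\be
\frac{d{\sf E}}{d|t|}\le-\Big(\tfrac12(N-2s-1)-C_0-C_N\|w\|\Big)\|w\|_*^2 . \label{en}
\ee
Given $P>0$, fix $N\ge P+N_1$ with $N>2C_0+2s+3$. Then fix $N_0$ so that (\ref{dat}) gives $\|w(0)\|\le C\varepsilon$. For small $\varepsilon$, (\ref{en}) and continuity show that ${\sf E}$ never exceeds its value at $t=0$. So the solution exists for $|t|\le T$, and
\be
\|w\|\le C\varepsilon,\qquad|w|+|\partial w|\le C\varepsilon\,d^P. \label{small}
\ee

Equations (\ref{tor}) and (\ref{sub}) hold on $M$, and $(\Theta,Z)$ vanishes near $O$ and on $t=0$. The speeds of this system relative to $u$ are at most $\frac34+O(\varepsilon)$. By (\ref{bar}), the boundary $|X|=R_*(t)$ moves outward faster than this, so its flux in the $L^2$ energy identity has the favourable sign. Gronwall's inequality gives $\Theta=0$ and $Z=0$ on $M$. Hence (\ref{ein}) holds there.

For a general pair $(\delta h,\delta K)$, multiply it by a standard cut-off that vanishes on a small ball about $X=0$, and let the radius of the ball tend to zero. Condition 4 holds uniformly, up to a constant factor. The resulting solutions obey (\ref{small}), so they are bounded in $H^s$ and their time derivatives are bounded in $H^{s-1}$. A subsequence converges in $C^1$. Equations (\ref{full}) are of first order in $w$, so they pass to the limit.

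Suppose finally that $n=2$ and that the pair is smooth and vanishes to infinite order at $X=0$. For any larger $s$, the pair satisfies the corresponding condition 4 once it is cut off outside a small enough ball. By finite speed of propagation, this does not alter the approximating solutions in a fixed neighbourhood of $O$. So $w$ lies in $H^s$ near $O$, and then everywhere by persistence of regularity. We have proved the following.

{\em Under conditions 1--3, for every $P$ there are $N_0$ and $\varepsilon_0>0$ such that every pair $(h,K)$ satisfying condition 4 with $\varepsilon\le\varepsilon_0$ is induced on $t=0$ by a solution of (\ref{ein}) on $M$ that obeys (\ref{small}). If $n=2$, and $\delta h$, $\delta K$ are smooth and vanish to infinite order at $X=0$, then the solution is $C^\infty$.}

In every case the coframe, the connection forms and the density are $C^1$, and the curvature is continuous. The slice $t=-T$ is a Cauchy surface for the region $t<0$. Its data are regular and $H^s$-close to the TBL data, and they are exactly Schwarzschild outside a compact set. The central flow line $\Gamma=\{X=0,\ t<0\}$ is a geodesic with proper time $t$. It ends at $O$, and $t^2\rho\to\frac43$ along it.

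We now show that this singularity is naked. Write the tangent of a null geodesic with affine parameter $\lambda$ as $L=E(e_0+\nu^je_j)$, with $|\nu|=1$. A geodesic that issues from $O$ in $M$ lies in the cone $t/\Lambda\le|X|\le Ct$. There, by (\ref{small}), we have $dt/d\lambda=E(1+O(\varepsilon t^P))$ and
\be
\frac{dX}{dt}=V+\nu,\qquad\frac{d\nu}{dt}=-\bar k\nu+(\nu\cdot\bar k\nu)\nu,\qquad\frac{d\ln E}{dt}=-\nu\cdot\bar k\nu, \label{geo}
\ee
up to errors $O(\varepsilon t^{P-1})$. Without the errors, these are the equations of the TBL null geodesics.

For a null geodesic of $g$ and one of $\bar g$, put $\Delta=|X-\bar X|/t+|\nu-\bar\nu|$. While $\Delta$ is small, (\ref{cone}) gives
\[
\frac{d\Delta}{dt}\le\frac{C_1}t\,\Delta+C\varepsilon t^{P-2},
\]
where $C_1$ depends only on the TBL solution, $\Lambda$ and $T$. We fix $P>C_1+2$. Given a null geodesic of either metric that issues from $O$, start one of the other metric with the same $X$ and $\nu$ at a time $t_0$. Then $\Delta\le C\varepsilon t^{P-1}$ for $t\ge t_0$, uniformly in $t_0$. Letting $t_0\to0$ along a subsequence, we obtain a {\em companion} geodesic that issues from $O$ and satisfies the same bound. By (\ref{geo}), $E/\bar E$ then has a finite positive limit at $O$.

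The generators of the TBL Cauchy horizon lie at a distance $\eta R_H\ge ct$ from the inner boundary of $M$. For small $\varepsilon$, their companions therefore stay in $M$ for $0<t\le T$. There is one for each limiting direction $X/|X|$.

Join a point $(t',0)$ of $\Gamma$ near $O$ to a point of one of these companions with $t\ll|t'|$, by a straight coordinate segment. The segment lies in $M$, and its coordinate speed tends to zero with $t$. By (\ref{bar}), $v$ stays below a constant less than 1 in $M$ near $O$. The segment is therefore timelike.

{\em Thus a two-parameter family of null geodesics leaves $O$ and reaches $t=T$. The whole of the incomplete geodesic $\Gamma$ lies in the chronological past of each of their points, and the singularity is naked.}

If the TBL singularity is globally naked, as in the examples of \cite{ES,C}, then $T$ is arbitrary and $R_H(T)\to\infty$. For small enough $\varepsilon$, the rays from $O$ then leave the cloud and reach any prescribed distance in the vacuum region.

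We turn to the strength of the singularity. Along a null geodesic with $\lambda\to0$ at $O$, put
\[
{\cal J}(\lambda)=\int_\lambda^{\lambda_0}R_{ab}L^aL^b\,d\lambda',\qquad R_{ab}L^aL^b=\rho E^2 .
\]
The {\em limiting focusing condition} (LFC) requires ${\cal J}$ to be unbounded, and the {\em strong LFC} requires it to be non-integrable. The first implies that the singularity is strong in Kr\'olak's sense, and the second that it is strong in Tipler's sense \cite{CK}. Consider any null geodesic in $M$ that issues from $O$. Along it $\rho/\bar\rho\to1$.

Let $n=2$. By (\ref{cone}), $|\bar k|\le Ct^{-6/7}$, which is integrable. So $E$ has a finite positive limit, the geodesic is incomplete, and $\lambda\asymp t$. It follows that
\[
R_{ab}L^aL^b\asymp\lambda^{-12/7},\qquad{\cal J}\asymp\lambda^{-5/7}\qquad(\lambda\to0).
\]

Let $n=3$. The TBL companion of the geodesic has conserved angular momentum $\bar E\,|\bar X\times\bar\nu|$. If this is non-zero, then $\bar E\ge c/t$. If it is zero, then $d\ln\bar E/dt=-k_r$. In the cone we have $t\asymp r^3$ and $rt_c'-3\tau=3t+O(r^4)$, so $k_r>0$ near $O$ by (\ref{kk}). In both cases $\bar E$, and hence $E$, is bounded below near $O$, and the geodesic is incomplete. Since $|d\ln E/dt|\le C/t$, the energy $E$ varies by a bounded factor on $[t/2,t]$. Therefore $\lambda\ge ct/E$, and (\ref{cone}) gives
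\[
\lambda^2R_{ab}L^aL^b\ge c\,t^2\rho\ge c'>0 .
\]

{\em Thus every null geodesic in $M$ that issues from $O$ is past incomplete and satisfies the LFC. For $n=3$ every such geodesic satisfies the strong LFC, and for $n=2$ none does.}

Along $\Gamma$ we have $t^2R_{ab}u^au^b\to\frac23$, so the timelike form of the strong LFC holds there in both cases.

It remains to show that these space-times do rotate and have no symmetry. Consider the Fr\'echet space of smooth pairs $(\delta h,\delta K)$ that are supported in $B$ and vanish to infinite order at $X=0$. Let ${\cal U}$ be its open subset on which condition 4 holds with some $\varepsilon<\varepsilon_0$. The vorticity form is $d\theta^0$, and the magnetic Weyl curvature is $\pm{\rm Im}\,W$. Call a point of the punctured slice {\em asymmetric} if both are non-zero there and the four invariants
\[
\rho,\qquad\nabla_au^a,\qquad I_1=|d\theta^0|^2,\qquad I_2=*(\theta^0\wedge d\theta^0\wedge d\rho)
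\]
have independent differentials there. A Killing field preserves $\rho$ and $u$, and hence all four invariants. It must therefore vanish near an asymmetric point, and so on every connected open set that contains the point.

Near any point of the punctured slice the solution is smooth, and its jets there depend smoothly on the jets of the data. So for each integer $m$, the data with an asymmetric point in $0<|X|<1/m$ form an open subset of ${\cal U}$. We claim that this subset is dense.

Pairs that vanish near $X=0$ are dense. Take such a pair, and a point $p=(0,0,R_0)$ with $R_0$ small, near which the pair vanishes. Add to $K$ a tensor $\xi K_1$ supported near $p$, where $\xi$ is a small number. Near $p$,
\[
\beta=\xi\beta_1+O(\xi^2),\qquad\beta_1=({\rm div}K_1-d\tr K_1)/\bar\rho .
\]
Any $\beta_1$ can be obtained locally. Indeed, take $K_1=\pi-\frac12(\tr\pi)I$ with $\pi$ diagonal and $\partial_j\pi_{jj}=\bar\rho\,\beta_{1j}$ (no sum). We choose ${\rm curl}\,\beta_1=(1+X_2,0,0)$. As $\xi\to0$, the functions $\xi^{-2}I_1$ and $\xi^{-1}I_2$ converge near $p$ together with their first derivatives. On $t=0$ their limits are non-zero constant multiples of
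\[
(1+X_2)^2,\qquad(1+X_2)\,\frac{X_1}{|X|}\,\partial_R\bar\rho .
\]
By (\ref{kk}), $\partial_R\bar\rho\ne0$. These limits therefore have independent differentials at $p$ along the sphere $|X|=R_0$.

The limits of the other two invariants are $4/(3\tau\tilde\tau)$ and $-1/\tau-1/\tilde\tau$. They are independent functions of $(t,R)$, because $\tilde\tau-\tau=\frac23rt_c'$ is positive and has a positive $r$-derivative. Hence the four differentials are independent for small $\xi\neq0$.

Near $p$ we may also add to $K_1$ the tensor $X_3(dX_1\otimes dX_2+dX_2\otimes dX_1)$. It is trace-free and divergence-free, so it leaves $\beta_1$ unchanged. It changes the first-order part of ${\rm Im}\,\cB$ by its curl, which is non-zero. So at least one of the two choices of $K_1$ gives ${\rm Im}\,W\ne0$ at $p$. This proves the claim, and Baire's theorem gives the following.

{\em For a residual set of data in ${\cal U}$, the vorticity and the magnetic Weyl curvature are non-zero at points arbitrarily close to $O$, and no neighbourhood of $O$ in $M$ has a Killing vector. In particular these are not Szekeres space-times.}

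The pair $(\delta h,\delta K)$ consists of twelve functions of three variables. Four of them correspond to the choice of the slice and its coordinates. This leaves eight, the number for the general solution of (\ref{ein}). Naked strong curvature singularities in dust therefore depend neither on symmetry nor on the absence of rotation, and they cannot be dismissed by counting free functions.

The high-order vanishing in condition 4 is nevertheless a real restriction. We have not proved stability under arbitrary perturbations of the data on $t=-T$, and we have not constructed null infinity. There is thus no conflict with the divergence found in \cite{DN2} for generic even-parity linear perturbations of the self-similar solution. A form of cosmic censorship that excludes these singularities must use a notion of genericity finer than function counting, or a different model of matter.

\section{Acknowledgements}
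The proof borrows several ideas. The complex connection is Ashtekar's \cite{As}. Vacuum symmetric hyperbolic systems for it, and the adjustment of constraint propagation by adding constraints, are due to Iriondo, Leguizam\'on and Reula \cite{ILR} and to Yoneda and Shinkai \cite{YS}. The comoving frame gauge follows Friedrich \cite{Fr}. Solving away from a singularity with large polynomial weights follows Fournodavlos \cite{Fo} and Fournodavlos and Luk \cite{FL}.

\end{document}
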